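\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\allowdisplaybreaks

\title[Embedded eigenvalues and symmetric majorants]{The sharp exponent for the absence of
embedded eigenvalues of Schr\"odinger operators with symmetric majorants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d\geq 3$, let $G\subset O(d)$ be a closed subgroup, and let $m-1$ be the least dimension of
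its orbits on the unit sphere. We show that $-\Delta+V$ has no positive eigenvalue if $|V|$ is
dominated by a $G$-invariant function in $L^q(\R^d)$ with $\frac d2<q\leq\frac{d+m}{2}$. For every
$G$ and every larger $q$ we construct a real $G$-invariant counterexample. The case $m=1$
corresponds to the theorem of Koch and Tataru.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about positive eigenvalues of Schr\"odinger operators, that is, numbers $E>0$ for
which
\begin{equation}\label{eq:EV}
  -\Delta u+Vu=Eu\qquad\text{in }\R^d
\end{equation}
has a nontrivial solution $u\in H^1(\R^d)$. Kato \cite{Kato} showed that there are none if
$V(x)=o(|x|^{-1})$, and the potential of von Neumann and Wigner \cite{NW} shows that $O(|x|^{-1})$
is not enough. On the Lebesgue scale, Koch and Tataru \cite{KT}, improving on Ionescu and Jerison
\cite{IJ}, excluded positive eigenvalues for
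$$
  V\in L^q(\R^d),\qquad \frac d2<q\leq\frac{d+1}{2}.
$$
For larger $q$ there are counterexamples \cite{IJ,FS}. They concentrate near a line and are closely
related to Knapp's example \cite{Cuenin}. Radial potentials cannot concentrate in this way. For
them, separation of variables and Gronwall's inequality exclude positive eigenvalues up to $q=d$,
which is again optimal \cite{FS}. To our knowledge the correct exponent has not been determined for
any intermediate symmetry that rules out concentration near finitely many lines. For potentials
$V(|y|,|z|)$ on $\R^2\times\R^2$, for instance, the results above leave the range
$\frac52<q\leq 4$ undecided.

\medskip

In Fourier restriction theory, intermediate symmetries have been studied for the groups
$O(d-k)\times O(k)$. Following work of Weth and Ye\c{s}il \cite{WY}, Mandel and Oliveira e Silva
\cite{MO} found the optimal Stein--Tomas exponent for block-radial functions. Mandel \cite{Mandel}
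proved the corresponding resolvent estimates, and the full restriction range was recently
determined in \cite{KLOS}. These results concern invariant functions, whereas solutions of
\eqref{eq:EV} need not be invariant. We adapt the method of \cite{Mandel} to arbitrary functions and
use it to settle the eigenvalue problem for every closed subgroup $G\subset O(d)$. Put
$$
  m:=1+\min_{\omega\in\Sph}\dim(G\omega)\in\{1,\ldots,d\}.
$$

\begin{thm}\label{thm:main}
  Assume $d\geq 3$, $\frac d2<q<\infty$ and let $G\subset O(d)$ be a closed subgroup. Then the
  following are equivalent:
  \begin{itemize}
    \item[(i)] $q\leq\frac{d+m}{2}$.
    \item[(ii)] $-\Delta+V$ has no positive eigenvalue whenever $V:\R^d\to\C$ is measurable and
    $|V|\leq W$ for some $G$-invariant $W\in L^q(\R^d)$.
    \item[(iii)] $-\Delta+V$ has no positive eigenvalue whenever $V\in L^q(\R^d)$ is real, smooth,
    bounded and $G$-invariant.
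  \end{itemize}
\end{thm}

In (ii) neither the potential nor the eigenfunction is assumed to have any symmetry. The
implication (i)$\Rightarrow$(ii) comes from a unique continuation theorem at infinity, which also
allows for a perturbation of Kato's type.

\begin{thm}\label{thm:UC}
  Assume $d\geq 3$ and $\frac d2<q\leq\frac{d+m}{2}$. There is $\eps_0=\eps_0(d,G,q)>0$ with the
  following property. If $0\leq W\in L^q(\R^d)$ is $G$-invariant and $u\in H^1(\{|x|>R_0\})$
  satisfies
  $$
    |\Delta u+u|\leq\big(W+\eps_0|x|^{-1}\big)|u|\qquad\text{for }|x|>R_0,
  $$
  then $u$ vanishes outside a bounded set.
\end{thm}

The implication (iii)$\Rightarrow$(i) comes from the next result, which shows in addition that the
endpoint space cannot be replaced by its weak counterpart.

\begin{thm}\label{thm:example}
  Assume $d\geq 3$, let $O\subset\Sph$ be an orbit of dimension $m-1$ and put
  $\Gamma:=\{r\omega:r\in\R,\ \omega\in O\}$. Then there is a real, smooth, $G$-invariant $V$ such
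  that $1$ is an eigenvalue of $-\Delta+V$ and
  $$
    |V(x)|\leq C(1+|x|)^{-1},\qquad
    \supp(V)\subset\big\{x:\dist(x,\Gamma)\leq C(1+|x|)^{1/2}\big\}.
  $$
  In particular $V\in L^{\frac{d+m}{2},\infty}(\R^d)\cap L^\infty(\R^d)$.
\end{thm}

\begin{rem} ~
  \begin{itemize}
    \item[(a)] For $G=O(k_1)\times\cdots\times O(k_n)$ one has $m=\min_i k_i$, so the exponent on
    $\R^2\times\R^2$ is $q=3$. The circle acting on $\C^n$ by scalar multiplication has $m=2$, and
    $SO(3)$ acting diagonally on $(\R^3)^n$ has $m=3$.
    \item[(b)] The exponent exceeds that of Koch and Tataru exactly when $G$ has no finite orbit on
    the sphere. Their theorem also admits long-range and gradient potentials, which we do not
    consider.
  \end{itemize}
\end{rem}

\subsection{Proof idea}

Split the kernel of the resolvent into pieces $T_j$ supported where $|x-y|\sim 2^j$. The classical
argument interpolates an $L^2$-bound for $T_j$ with the pointwise bound for its kernel. The key idea
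of \cite{Mandel} is to replace the pointwise bound, which does not see the symmetry, by an estimate
at an intermediate exponent that exploits the oscillation of the kernel along the orbits. This is
combined with a Stein--Tomas inequality through Bourgain's summation method, and real interpolation
gives the endpoint. We follow this scheme in Section~\ref{sec:resolvent}.

Since our functions are not invariant, we measure them in $L^2$ along the orbits. For $G=O(d)$ such
norms were used by Vega and by Frank and Simon, see \cite{FS}. The oscillatory integrals of
\cite{Mandel} then become oscillatory integral operators between pieces of orbits, and rays almost
tangent to the orbits produce fold singularities. In the Appendix we show that these folds cost
nothing for $\frac43<p\leq2$. The case $m=2$ is borderline. Its numerology is that of the turning
point exponent in \cite{KTZ}, which was reached for the Hermite operator in \cite{JLR,XZ}.

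\medskip

In Section~\ref{sec:Carleman} we pass from the resolvent to a Carleman estimate. The weights are
modelled on those of \cite{KT}, and so is the plan of combining an $L^2$-estimate with local
$L^p$-estimates. For the local estimates we use a Littlewood--Paley decomposition in the direction
of the weight, an idea of Kenig, Ruiz and Sogge \cite{KRS}. It has to be carried out in the variable
$\log|x|$, because our spaces are not translation invariant.

The examples of \cite{IJ,FS} are explicit multiples of a sine or a Bessel function, and no such
formula is available near a general cone $\Gamma$. In Section~\ref{sec:example} we superpose
evanescent waves instead. This gives a solution of the Helmholtz equation away from $\Gamma$, which
we modify in a parabolic neighbourhood of $\Gamma$.

\subsection{Notation}

Throughout, $d\geq3$, $a:=m-1$, and $dg$ is the Haar probability measure on $G$. The exponents
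$p,q,\beta$ are always related by
$$
  \beta=\frac1p-\frac12=\frac1{2q}.
$$
Constants in $\les$ may depend on $d,G,q$, and $D=-i\partial$. For $1\leq r\leq\infty$ we define
$$
  \|u\|_{X_r}:=\|u^\sharp\|_r,\qquad u^\sharp(x):=\Big(\int_G|u(gx)|^2\,dg\Big)^{1/2},
$$
and we define $X_{r,s}$ in the same way from the Lorentz space $L^{r,s}$. Then $X_2=L^2$, and
H\"older's inequality gives, for invariant $W$,
\begin{equation}\label{eq:Hoelder}
  \|u\|_p\leq\|u\|_{X_p},\qquad \|u\|_{X_{p'}}\leq\|u\|_{p'},\qquad
  \|Wu\|_{X_p}\leq\|W\|_q\|u\|_{X_{p'}}.
\end{equation}
The map $u\mapsto (u(g\,\cdot))_{g\in G}$ embeds $X_r$ isometrically into $L^r(\R^d;L^2(G))$. It has
the left inverse $F\mapsto\int_GF(g^{-1}\cdot)(g)\,dg$, which is a contraction by Minkowski's
inequality. Hence duality and interpolation work for $X_r$ as they do for $L^r$, see
\cite[Chapter~5 and Theorem~6.4.2]{BL}. Factoring $f\in X_p$ as $(f^\sharp)^{1-p/2}$ times an
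$L^2$-function, one finds
\begin{equation}\label{eq:weights}
  \|T\|_{X_p\to X_{p'}}=\sup\big\{\|W_1TW_2\|_{L^2\to L^2}:
  W_1,W_2\text{ invariant},\ \|W_i\|_{2q}\leq1\big\}.
\end{equation}
For functions of $(s,w)\in\R^a\times\R^{d-a}$ we also use $Y_r:=L^r_w(L^2_s)$. Since $p\leq2$,
Minkowski's inequality gives
\begin{equation}\label{eq:Minkowski}
  \Big\|\Big(\sum_i|u_i|^2\Big)^{\frac12}\Big\|_{Y_{p'}}^2\leq\sum_i\|u_i\|_{Y_{p'}}^2,\qquad
  \sum_i\|u_i\|_{Y_p}^2\leq\Big\|\Big(\sum_i|u_i|^2\Big)^{\frac12}\Big\|_{Y_p}^2,
\end{equation}
and likewise for $X_{p'}$ and $X_p$. Finally we recall Bourgain's summation lemma
\cite[Section~6.2]{CSWW}. If $\|T_j\|_{E_0\to F_0}\les2^{j\eps_1}$ and
$\|T_j\|_{E_1\to F_1}\les2^{-j\eps_2}$ with $\eps_1,\eps_2>0$, then $\sum_jT_j$ maps
$(E_0,E_1)_{\vartheta,1}$ boundedly to $(F_0,F_1)_{\vartheta,\infty}$ for
$\vartheta=\eps_1/(\eps_1+\eps_2)$.

\section{The resolvent on annuli}\label{sec:resolvent}

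In this section we estimate the free resolvent on the annuli
$A_\rho:=\{e^{-5}\rho\leq|x|\leq e^5\rho\}$, uniformly in $\rho>0$. We work with operators
$T_jf=\Phi_j\ast f$, where $|\Phi_0(x)|\les|x|^{2-d}\ind_{|x|\leq2}$ and
\begin{equation}\label{eq:Phij}
  \Phi_j(x)=2^{-j\frac{d-1}{2}}e^{\pm i|x|}b_j(2^{-j}|x|)\qquad(j\geq1).
\end{equation}
Here the $b_j$ are supported in $[\frac12,2]$ and bounded in $C^\infty$. The Bessel asymptotics
\cite[Chapter~VIII]{Stein} and integration by parts give the standard bound
\begin{equation}\label{eq:Phijhat}
  |\hat\Phi_j(\xi)|\les_M2^j\big(1+2^j\big||\xi|-1\big|\big)^{-M}\qquad(j\geq1,\ M\geq 0).
\end{equation}
Our substitute for the pointwise kernel bound is the following.

\begin{prop}\label{prop:dyadic}
  Assume $m\geq2$. There is $\kappa_0>0$ such that for $0<\beta<\frac14$ and
  $2\leq2^j\leq\kappa_0\rho$
  $$
    \|\ind_{A_\rho}T_j\ind_{A_\rho}\|_{X_p\to X_{p'}}\les2^{j(1-(d+m)\beta)}.
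  $$
\end{prop}
\begin{proof}
  Put $R:=2^j$ and $\kappa:=R/\rho$. We may take the sign $+$ in \eqref{eq:Phij}.

  \medskip

  \textbf{Step 1: A foliation by pieces of orbits.} By \eqref{eq:weights} we have to estimate
  $W_1T_jW_2$ on $L^2(A_\rho)$. The kernel vanishes for $|x-y|>2R$, so it suffices to do this on a
  ball $B$ of radius $3R$ with centre $\rho x_*$, where $x_*\in A_1$.

  The map $Z\mapsto Zx_*$ on the Lie algebra of $G$ has rank at least $a$, and its $a$-th singular
  value is continuous in $x_*$. So there are uniformly bounded $Z_1,\ldots,Z_a$ for which the
  vectors $Z_ix_*$ are orthonormal. We take these as the first $a$ coordinate vectors. By the
  inverse function theorem, the leaves $s\mapsto\exp(\sum s_iZ_i)(x_*+(0,w))$ foliate a
  neighbourhood of $x_*$ of fixed size. They are graphs $\{x_*+(s,F_1(s,w))\}$, where $F_1$ is
  uniformly smooth, $F_1(0,w)=w$ and $\nabla_sF_1(0,0)=0$. Each leaf lies in an orbit, hence in a
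  sphere. Differentiating $|x_*+(s,F_1(s,0))|^2=|x_*|^2$ twice gives
  $|\partial_e^2F_1(0,0)|\geq|x_*|^{-1}$ for all unit vectors $e\in\R^a$. Thus
  \begin{equation}\label{eq:F}
    F(s,w):=\kappa^{-1}F_1(\kappa s,\kappa w)=w+\kappa Q(s,w)+O(\kappa^2),\qquad |Q(e,0)|\sim1,
  \end{equation}
  where $Q$ is a vector-valued quadratic form with bounded coefficients. All error terms in this
  proof are meant in $C^\infty$ on bounded sets.

  Parametrize $B$ by $\rho x_*+R(s,F(s,w))$ with $|s|,|w|\les1$. Then $W_i$ depends on $w$ only.
  Since it is constant on leaves of volume $\sim\rho^a$, we have
  $\|W_i\|_{L^{2q}_w}\les(\rho^aR^{d-a})^{-\beta}$. From now on write $x=(s,w)$ and $y=(t,v)$. By
  H\"older's inequality
  $$
    \|W_1T_jW_2\|_{L^2(B)\to L^2(B)}
    \les R^{\frac{d+1}{2}-2d\beta}\kappa^{2a\beta}\|S\|_{Y_p\to Y_{p'}}.
  $$
  Here $S$ has the kernel $e^{iR\Psi}b$, where $\Psi:=|(s-t,F(s,w)-F(t,v))|$ and $b$ is bounded in
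  $C_0^\infty$ and supported where $\frac12\leq\Psi\leq2$. As $a\geq1$, it remains to prove
  \begin{equation}\label{eq:S}
    \|S\|_{Y_p\to Y_{p'}}\les R^{-\frac{d-1}{2}+(d-m)\beta}\kappa^{-2\beta}.
  \end{equation}

  \medskip

  \textbf{Step 2: Decomposition.} We first choose $\theta_0$ small and then
  $\kappa_0\ll\theta_0$. We may assume $R^{-1/2}\leq\theta_0$, since \eqref{eq:S} is trivial for
  bounded $R$. Put $\theta_*:=\max\{\kappa,R^{-1/2}\}$. Split $S$ smoothly into a part where
  $|w-v|\gtrsim\theta_0$ and parts $S_\theta$ with $\theta=2^i\theta_*\leq\theta_0$. On the support
  of $S_\theta$ we have $|w-v|\sim\theta$ if $i\geq1$, and $|w-v|\les\theta$ if $i=0$.

  On the first part $\Psi=|x-y|+O(\kappa)$. The mixed Hessian of $|x-y|$ has rank $d-1$, and its
  $(s,t)$-block has determinant $\pm|w-v|^2|x-y|^{-a-2}\neq0$. So Theorem~\ref{thm:osc} (see
  Appendix) gives \eqref{eq:S} for this part.

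  Next write $S_\theta=\sum_eS_{\theta,e}$, where $e$ runs through a maximal $\theta$-separated set
  of unit vectors in $\R^a$ and $\frac{s-t}{|s-t|}=e+O(\theta)$ on the support of $S_{\theta,e}$.
  We claim
  \begin{equation}\label{eq:Sthetae}
    \|S_{\theta,e}\|_{Y_p\to Y_{p'}}\les R^{-\frac{d-1}{2}+(d-m)\beta}\theta^{-2\beta}.
  \end{equation}

  \medskip

  \textbf{Step 3: Rescaling.} Rotate $\R^a$ so that $e=e_1$, and write $s=(s_1,s')$,
  $t=(t_1,t')$ and $\tau:=s_1-t_1\sim1$. The kernel vanishes unless $|s'-t'|+|w-v|\les\theta$. By
  \eqref{eq:Minkowski} we may therefore localize $(s',w)$ and $(t',v)$ to a cube of side
  $O(\theta)$. We move its centre to the origin and dilate these variables by $\theta^{-1}$, keeping
  their names. The amplitude is then bounded in $C_0^\infty$. By \eqref{eq:F} and
  $\kappa\leq\theta$, the vector $\theta^{-1}(F(s,w)-F(t,v))$ turns into
  $$
    \omega+\tau\mathbf b+\tfrac12(s_1^2-t_1^2)\mathbf n+O(\theta),\qquad
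    \omega:=w-v,\quad \mathbf n:=2\kappa\theta^{-1}Q(e,0),
  $$
  with a bounded constant vector $\mathbf b$. We expand the square root and use
  $\tau(s_1+t_1)^2=\frac43(s_1^3-t_1^3)-\frac13\tau^3$. This gives $\Psi=\tau+\theta^2\phi$, where,
  up to functions of $x$ alone or $y$ alone, $\phi=\phi_0+O(\theta)$ and
  $$
    \phi_0=\frac{|s'-t'|^2+|\omega|^2}{2\tau}+\frac{s_1+t_1}{2}\,\mathbf n\cdot\omega
    -\frac{|\mathbf n|^2\tau^3}{24}.
  $$
  The dilation contributes the factor $\theta^{d-1-2(d-a)\beta}$ to the operator norm. So
  \eqref{eq:Sthetae} follows if the rescaled operator has norm
  $\les\lambda^{-\frac{d-1}{2}+(d-m)\beta}$ for $\lambda:=R\theta^2\geq1$. This is trivial if
  $\theta=R^{-1/2}$. In all other cases $|\omega|+|\mathbf n|\gtrsim1$, and the bound follows from
  Theorem~\ref{thm:osc} for small $\theta_0$ once we know that $\phi_0$ is admissible wherever
  $(\omega,\mathbf n)\neq0$.

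  \medskip

  \textbf{Step 4: Admissibility.} With $x'=(s',w)$ and $y'=(t',v)$ we compute
  $$
    (\phi_0)_{x'y'}=-\tau^{-1}I,\qquad
    \det(\phi_0)_{st}=(-1)^a\tau^{-a-2}J_0,\qquad J_0:=|\omega|^2-\tfrac14|\mathbf n|^2\tau^4.
  $$
  Where $J_0\neq0$, condition (I) of the Appendix holds. Let $J_0=0$, so that $\mathbf n\neq0$. The
  kernel of the symmetric matrix $(\phi_0)_{st}$ is spanned by $\xi:=(1,(s'-t')/\tau)$. The
  derivatives of $J_0$ along $\xi$ in $s$ and in $t$ are $\mp|\mathbf n|^2\tau^3\neq0$. Moreover, the
  kernels of the differentials of $x\mapsto\nabla_{y'}\phi_0$ and $y\mapsto\nabla_{x'}\phi_0$ are
  spanned by $(\xi,\frac\omega\tau-\frac\tau2\mathbf n)$ and
  $(\xi,\frac\omega\tau+\frac\tau2\mathbf n)$, respectively. The derivatives of $J_0$ along these
  vectors, in $x$ and in $y$, are
  $$
    -\tau\,\omega\cdot\mathbf n-\tfrac12|\mathbf n|^2\tau^3\qquad\text{and}\qquad
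    -\tau\,\omega\cdot\mathbf n+\tfrac12|\mathbf n|^2\tau^3.
  $$
  They cannot both vanish. Hence (II) holds, and \eqref{eq:Sthetae} is proved.

  \medskip

  \textbf{Step 5: Summation.} Let $M_e:=(1+(R\theta)^{-2}|D_s-Re|^2)^a$. In the variables of Step~3,
  applying a component of $(R\theta)^{-1}(D_s-Re)$ to $e^{iR\Psi}b$ replaces $b$ by
  $$
    \theta\,\partial_{s_1}\phi\,b+(R\theta)^{-1}D_{s_1}b\qquad\text{or}\qquad
    \partial_{s_i}\phi\,b+\lambda^{-1}D_{s_i}b\quad(i\geq2).
  $$
  These amplitudes are again bounded in $C_0^\infty$, and the same holds on the side of $t$. So
  $M_eS_{\theta,e}M_e$ also satisfies \eqref{eq:Sthetae}. The symbols obey $\sum_eM_e^{-2}\les1$,
  and Plancherel's theorem in $s$ together with \eqref{eq:Minkowski} gives
  $$
    \Big\|\sum_eM_e^{-1}u_e\Big\|_{Y_{p'}}^2\les\sum_e\|u_e\|_{Y_{p'}}^2,\qquad
    \sum_e\|M_e^{-1}f\|_{Y_p}^2\les\|f\|_{Y_p}^2.
  $$
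  Therefore $S_\theta$ itself satisfies \eqref{eq:Sthetae}. Summing over $\theta\geq\kappa$ yields
  \eqref{eq:S}.
\end{proof}

We now sum the dyadic pieces as in \cite{Mandel}. The required Stein--Tomas inequality is obtained
along the way.

\begin{prop}\label{prop:resolvent}
  Assume $\frac d2<q\leq\frac{d+m}{2}$. Then we have for all $\rho>0$ and
  $z\in\C\setminus[0,\infty)$
  $$
    \|\ind_{A_\rho}(-\Delta-z)^{-1}\ind_{A_\rho}\|_{X_p\to X_{p'}}\les|z|^{\frac d{2q}-1}.
  $$
\end{prop}
\begin{proof}
  For $m=1$ this follows from \eqref{eq:Hoelder} and the theorem of Kenig, Ruiz and Sogge
  \cite{KRS}, which is the same bound for $(-\Delta-z)^{-1}:L^p\to L^{p'}$. So let $m\geq2$ and
  $z=k^2$ with $\im k>0$. The claim is scale invariant. If $\im k\geq|\re k|$, we normalize $|k|=1$.
  The kernel is then $O(|x|^{2-d}e^{-|x|/2})$, and Young's inequality applies because $q>\frac d2$.
  Otherwise we normalize $|\re k|=1$. By the asymptotics of the Hankel functions, the resolvent is
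  then a series $\sum_{j\geq0}T_j$ as in \eqref{eq:Phij}, uniformly in $k$. Convolution with the
  Fourier transform of the surface measure of $\Sph$ is a sum of two such series. Young's inequality
  handles $T_0$. We put
  $$
    T_{\rm near}:=\sum_{2\leq2^j\leq\kappa_0\rho}\ind_{A_\rho}T_j\ind_{A_\rho}.
  $$

  Suppose first that all operators $T_{\rm near}$ are uniformly bounded from $X_p$ to $X_{p'}$. Split
  a function $f$ supported in $A_\rho$ into $O(1)$ pieces whose supports have diameter at most
  $\kappa_0\rho/2$. The integral of the squared Fourier transform of such a piece over $\Sph$
  involves only $T_0$ and $T_{\rm near}$. After scaling we obtain
  \begin{equation}\label{eq:ST}
    \int_{\Sph}|\hat f(r\omega)|^2\,d\omega\les r^{-\frac{2d}{p'}}\|f\|_{X_p}^2
    \qquad(r,\rho>0,\ \supp(f)\subset A_\rho).
  \end{equation}
  By \eqref{eq:Phijhat} we have $\int|\hat\Phi_j(\xi)||\xi|^{-2d/p'}d\xi\les1$, so \eqref{eq:ST}
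  shows that each $\ind_{A_\rho}T_j\ind_{A_\rho}$ is uniformly bounded. Only $O(1)$ of these
  operators with $2^j>\kappa_0\rho$ are nonzero, and the claim follows.

  It remains to bound $T_{\rm near}$ for $\beta\geq\beta_0:=\frac1{d+m}$. Note that
  $\beta_0\leq\frac15$. If $\beta>\beta_0$, the series converges geometrically. This follows from
  Proposition~\ref{prop:dyadic}, interpolated if necessary with
  $\|T_j\|_{X_1\to X_\infty}\les2^{-j\frac{d-1}2}$.

  Now let $\beta=\beta_0$, and let $p_i$ correspond to $\beta_i$. Bourgain's lemma, applied to
  Proposition~\ref{prop:dyadic} on both sides of $\beta_0$, shows that $T_{\rm near}$ maps
  $X_{p_0,1}$ to $X_{p_0',\infty}$. So \eqref{eq:ST} holds with the norm of $X_{p_0,1}$ on the right.
  By Plancherel's theorem and \eqref{eq:Phijhat},
  $$
    \|T_j\ind_{A_\rho}\|_{X_{p_0,1}\to X_2}\les2^{j/2}.
  $$
  We apply Bourgain's lemma again, to this bound and to Proposition~\ref{prop:dyadic} at some
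  $\beta_1\in(\beta_0,\frac14)$. In both bounds the exponent of $2^j$ is
  $1-\frac{d+m}{2}(\beta_{\rm in}+\beta_{\rm out})$, with
  $(\beta_{\rm in},\beta_{\rm out})=(\beta_0,0)$ and $(\beta_1,\beta_1)$, respectively. Hence
  $$
    T_{\rm near}:X_{p_2,1}\to X_{p_3',\infty}\qquad
    \text{for some }\beta_2>\beta_3>0\text{ with }\beta_2+\beta_3=2\beta_0.
  $$
  The adjoint has the same form, so also $T_{\rm near}:X_{p_3,1}\to X_{p_2',\infty}$. Real
  interpolation at the midpoint gives $T_{\rm near}:X_{p_0,2}\to X_{p_0',2}$. This suffices because
  $p_0<2<p_0'$.
\end{proof}

\section{A Carleman estimate}\label{sec:Carleman}

In this section we fix $q\in(\frac d2,\frac{d+m}2]$ and prove Theorem~\ref{thm:UC}. We put
$x=e^t\omega$ and $\tilde u:=e^{\frac{d-2}2t}u$, so that
$$
  e^{\frac{d+2}2t}(\Delta+\lambda^2)u=L_\lambda\tilde u,\qquad
  L_\lambda:=\partial_t^2-\Lambda^2+\lambda^2e^{2t},\qquad
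  \Lambda^2:=-\Delta_{\Sph}+\tfrac{(d-2)^2}{4}.
$$
Norms are now taken on $\R\times\Sph$ with respect to $dt\,d\omega$. We abbreviate $X:=X_p$,
$X':=X_{p'}$ and $\|\cdot\|:=\|\cdot\|_2$. Since $2<p'<\frac{2d}{d-2}$, we have $H^1\subset X'$.

Let $\lambda,\mu>0$ and $\gamma:=\lambda^{\frac d{2q}-1}$. If $v\in H^1$, $g\in X$ and $f\in L^2$
are supported in $\{|t|\leq5\}$ and $L_\lambda v=g+f$, then
\begin{equation}\label{eq:local}
  \gamma^{-1}\|v\|_{X'}\les\gamma\|g\|_X+\mu^{\frac12}\|v\|+\mu^{-\frac12}\|f\|.
\end{equation}
Indeed, let $\mathcal R:=(-\Delta-\lambda^2-i\mu)^{-1}$. Proposition~\ref{prop:resolvent} gives
$\|\ind_{A_1}\mathcal R\ind_{A_1}\|_{X\to X'}\les\gamma^2$. From
$2i\mu\mathcal R\mathcal R^*=\mathcal R-\mathcal R^*$ we then get
$\|\ind_{A_1}\mathcal R\|_{L^2\to X'}\les\gamma\mu^{-1/2}$. Applying $\mathcal R$ to the Euclidean
form of the equation yields \eqref{eq:local}. We first show that this estimate survives the drift
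term created by a weight $e^{\sigma t}$.

\begin{lem}\label{lem:drift}
  Assume $\lambda\geq1$, $\sigma\in\R$, $\frac12\leq|\sigma|\leq\lambda$ and
  $\mu=\lambda|\sigma|^{1/2}$. Then \eqref{eq:local} holds whenever $v\in H^1$, $g\in X$, $f\in L^2$
  are supported in $\{|t|\leq4\}$ and $(L_\lambda-2\sigma\partial_t)v=g+f$.
\end{lem}
\begin{proof}
  Put $b:=\mu/|\sigma|\geq1$, so that $\lambda^2/b=\mu$. Choose a real $E\in C_0^\infty(\R)$ with
  $E(t)=e^{2t}$ for $|t|\leq5$. If $\psi'$ is a Schwartz function, Schur's test gives
  \begin{equation}\label{eq:commutator}
    \|[\lambda^2E,\psi(D_t/b')]\|_{L^2\to L^2}\les\lambda^2/b'\leq\mu\qquad(b'\geq b).
  \end{equation}
  The operator $\tanh(D_t/b)$ is selfadjoint and commutes with $\partial_t^2-\Lambda^2$. It is
  bounded on $X'$ by Mikhlin's theorem for $L^2(G)$-valued functions. We test the equation with
  $\tanh(D_t/b)v$ and take imaginary parts. Since $|\xi|\les b+\xi\tanh(\xi/b)$, this gives
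  \begin{equation}\label{eq:smoothing}
    \mathcal E:=\mu\|v\|^2+|\sigma|\,\||D_t|^{\frac12}v\|^2
    \les\mu\|v\|^2+\mu^{-1}\|f\|^2+\|g\|_X\|v\|_{X'}.
  \end{equation}

  Let $\varphi$ be a real even Schwartz function with $\varphi(0)=1$ and
  $\supp(\hat\varphi)\subset[-1,1]$. Put $\Pi_0:=\varphi(D_t/b)$ and
  $\Pi_j:=\varphi(2^{-j}D_t/b)-\varphi(2^{1-j}D_t/b)$ for $j\geq1$. The $L^2(G)$-valued
  Littlewood--Paley inequalities in $t$ and \eqref{eq:Minkowski} give
  $$
    \|v\|_{X'}^2\les\sum_j\|\Pi_jv\|_{X'}^2,\qquad\sum_j\|\Pi_jg\|_X^2\les\|g\|_X^2.
  $$
  All terms in
  $$
    L_\lambda\Pi_jv=\Pi_jg+f_j,\qquad f_j:=\Pi_jf+2\sigma\partial_t\Pi_jv+[\lambda^2E,\Pi_j]v
  $$
  are supported in $\{|t|\leq5\}$. We apply \eqref{eq:local} to this equation with $\mu$ replaced by
  $\mu_j:=2^j\mu=2^jb|\sigma|$. Plancherel's theorem and \eqref{eq:commutator} show
  $$
    \sum_j\big(\mu_j\|\Pi_jv\|^2+\mu_j^{-1}\|f_j\|^2\big)\les\mathcal E+\mu^{-1}\|f\|^2.
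  $$
  Hence $\gamma^{-2}\|v\|_{X'}^2\les\gamma^2\|g\|_X^2+\mathcal E+\mu^{-1}\|f\|^2$. We insert
  \eqref{eq:smoothing} and absorb $\|v\|_{X'}$ on the left.
\end{proof}

For $\tau\geq1$ we define the weight $h$ by $h(0)=0$ and
$$
  h'=\frac12+\eta,\qquad\eta(t):=\frac{\tau e^{t/2}}{1+(10\tau)^{-2}e^t}.
$$
From now on $\lambda,\mu,\gamma$ denote the functions
$$
  \lambda:=(h'^2+e^{2t})^{\frac12},\qquad\mu:=\lambda\sqrt{h'},\qquad
  \gamma:=\lambda^{\frac d{2q}-1},
$$
and all implicit constants are independent of $\tau$. We have
\begin{equation}\label{eq:h}
  |\eta'|\leq\tfrac12\eta,\qquad|\eta^{(k)}|\les_k\eta,\qquad
  \tfrac13\lambda^2\leq\lambda\lambda'=h'h''+e^{2t}\leq\lambda^2\qquad(t\geq0).
\end{equation}
Only the lower bound needs an argument. If $e^t\leq10\tau^2$, then $\eta'\geq\frac25\eta$, so
$h'h''\geq\frac25h'^2-\frac15h'\geq\frac13h'^2-\frac3{20}$. If $e^t>10\tau^2$, then
$h'\leq\frac12e^t$, so $h'h''\geq-\frac18e^{2t}$. The lower bound follows in both cases.

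\begin{lem}\label{lem:L2}
  There is $t_*\geq10$ such that
  $\|\mu^{\frac12}e^hu\|\les\|\mu^{-\frac12}e^hL_1u\|$ for all $u\in H^2$ with compact support in
  $\{t\geq t_*\}$.
\end{lem}
\begin{proof}
  For $v:=e^hu$ we have $Pv:=e^hL_1u=v''-2h'v'-\Lambda^2v+(\lambda^2-h'')v$. Put
  $\alpha:=\mu/\lambda^2$, so that $\alpha\mu=h'$ and $|\alpha^{(k)}|\les_k\alpha$. Integration by
  parts gives
  \begin{align*}
    &-\re\big\langle Pv,\alpha v'+(\tfrac12\alpha'+\tfrac14\alpha)v\big\rangle\\
    &\qquad=\int\alpha\Big[\Big(\frac{\alpha'}{\alpha}+2h'+\frac14\Big)|v'|^2+\frac14|\Lambda v|^2
    +\Big(\lambda\lambda'-\frac{\lambda^2}4+O(h')\Big)|v|^2\Big].
  \end{align*}
  By \eqref{eq:h} we have
  $\frac{\alpha'}\alpha=\frac{h''}{2h'}-\frac{\lambda'}\lambda\geq-\frac\eta2-1$, so the first round
  bracket is at least $h'/2$. The last one is at least $\lambda^2/24$ if $t_*$ is large, because
  $h'\leq\lambda$ and $\lambda\geq e^{t_*}$. Therefore
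  $$
    \int\alpha h'|v'|^2+\mu|v|^2
    \les\|\mu^{-\frac12}Pv\|\Big(\int\alpha h'(|v'|^2+|v|^2)\Big)^{\frac12}.
  $$
  Since $\alpha h'\leq\mu$, the claim follows.
\end{proof}

Combining the two lemmas gives the Carleman estimate.

\begin{prop}\label{prop:Carleman}
  Assume that $u\in H^1$, $g\in X$, $f\in L^2$ have compact support in $\{t\geq t_*+5\}$ and that
  $L_1u=g+f$. Then
  $$
    \|\gamma^{-1}e^hu\|_{X'}+\|\mu^{\frac12}e^hu\|
    \les\|\gamma e^hg\|_X+\|\mu^{-\frac12}e^hf\|.
  $$
\end{prop}
\begin{proof}
  Let $I\subset[t_*+5,\infty)$ be a compact interval and $I^*$ its closed $5$-neighbourhood. We
  first show, for both signs and without support conditions on $u,g,f$,
  \begin{equation}\label{eq:shell}
    \|\gamma^{-1}e^{\pm h}u\|_{X'(I)}\les\|\gamma e^{\pm h}g\|_{X(I^*)}
    +\|\mu^{\frac12}e^{\pm h}u\|_{L^2(I^*)}+\|\mu^{-\frac12}e^{\pm h}f\|_{L^2(I^*)}.
  \end{equation}
  For $t_0\in I$ put $\sigma:=\pm h'(t_0)$ and $I_k:=\{|t-t_0|\leq k|\sigma|^{-1/2}\}$. We can cover
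  $I$ by intervals $I_1$ such that the intervals $I_3\subset I^*$ have bounded overlap. As
  $p\leq2\leq p'$, it suffices to prove \eqref{eq:shell} with $I_1,I_3$ in place of $I,I^*$.

  On $I_3$ the functions $\lambda,\mu,\gamma$ are comparable to their values at $t_0$, which we use
  instead. Moreover $\pm h(t)-\sigma t$ oscillates by $O(1)$ there, so we may replace $e^{\pm h}$ by
  $e^{\sigma t}$. Put $v:=e^{\sigma t}u$, absorb the weight into $g$ and $f$, and translate $t_0$ to
  $0$. The equation becomes
  $$
    (L_\lambda-2\sigma\partial_t)v=g+f+\sigma^2(e^{2t}-1)v.
  $$
  On $I_3$ the last term is $O(|\sigma|^{3/2}|v|)=O(\mu|v|)$, so we may include it in $f$. We test
  the equation with $\zeta^2v$, where the cut-off function $\zeta(t)$ equals $1$ on $I_2$ and is
  supported in $I_3$. Using \eqref{eq:Hoelder} and the Gagliardo--Nirenberg inequality
  $\|\zeta v\|_{p'}\les\gamma(\|\nabla(\zeta v)\|+\lambda\|\zeta v\|)$, we obtain
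  $$
    \|\partial_tv\|_{L^2(I_2)}
    \les\lambda\|v\|_{L^2(I_3)}+\gamma\|g\|_{X(I_3)}+\lambda^{-1}\|f\|_{L^2(I_3)}.
  $$
  Now apply Lemma~\ref{lem:drift} to $\zeta_1v$, where $\zeta_1=1$ on $I_1$ and
  $\supp(\zeta_1)\subset I_2$. The commutator with $\zeta_1$ has $L^2$-norm
  $$
    \les|\sigma|^{\frac12}\big(\|\partial_tv\|_{L^2(I_2)}+\lambda\|v\|_{L^2(I_2)}\big)
    \les\mu\|v\|_{L^2(I_3)}+\mu^{\frac12}\gamma\|g\|_{X(I_3)}+\|f\|_{L^2(I_3)}.
  $$
  This proves \eqref{eq:shell}.

  \medskip

  Choose $I$ such that $I\times\Sph$ contains the supports of $u,g,f$. In view of \eqref{eq:shell}
  it remains to bound $\|\mu^{1/2}e^hu\|$. For a test function $\phi$, estimate \eqref{eq:shell} with
  the sign $-$ gives
  $$
    |\langle g,\phi\rangle|\les\|\gamma e^hg\|_X\big(\|\mu^{\frac12}e^{-h}\phi\|_{L^2(I^*)}
    +\|\mu^{-\frac12}e^{-h}L_1\phi\|_{L^2(I^*)}\big).
  $$
  By the Hahn--Banach theorem $g=f_1+L_1u_1$, where $f_1,u_1$ are supported in $I^*\times\Sph$ and
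  $$
    \|\mu^{-\frac12}e^hf_1\|+\|\mu^{\frac12}e^hu_1\|\les\|\gamma e^hg\|_X.
  $$
  Then $L_1(u-u_1)=f+f_1\in L^2$, so $u-u_1\in H^2$. Applying Lemma~\ref{lem:L2} to $u-u_1$ completes
  the proof.
\end{proof}

\medskip

\textbf{Proof of Theorem~\ref{thm:UC}:} We can write $L_1\tilde u=g+f$ with
$|g|\leq e^{2t}W|\tilde u|$ and $|f|\leq\eps_0e^t|\tilde u|$. Let $t_1$ be large and $T>t_1+2$. We
apply Proposition~\ref{prop:Carleman} to $\zeta\tilde u$, where $\zeta(t)$ equals $1$ on $[t_1+1,T]$,
is supported in $[t_1,T+1]$ and has uniformly bounded derivatives. From
$\gamma^2e^{2t}\leq e^{dt/q}$, $\mu\geq e^t/\sqrt2$ and \eqref{eq:Hoelder} we get
\begin{align*}
  \|\gamma e^h\zeta g\|_X&\leq\|W\|_{L^q(\{|x|\geq e^{t_1}\},dx)}\|\gamma^{-1}e^h\zeta\tilde u\|_{X'},\\
  \|\mu^{-\frac12}e^h\zeta f\|&\leq\sqrt2\,\eps_0\|\mu^{\frac12}e^h\zeta\tilde u\|.
\end{align*}
Both terms can be absorbed if $\eps_0$ is small and $t_1$ is large, independently of $\tau$ and $T$.
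Thus
$$
  \|\mu^{\frac12}e^h\zeta\tilde u\|\les\|\mu^{-\frac12}e^h[L_1,\zeta]\tilde u\|.
$$
Since $\eta$ is integrable, $\mu^{-1/2}e^h$ is bounded on $[0,\infty)$ for fixed $\tau$. The
contribution of $[T,T+1]$ to the right hand side is therefore at most
$C_\tau\|u\|_{H^1(\{|x|>e^T\})}$, which tends to $0$ as $T\to\infty$. As $h$ is increasing and
$\mu\geq1$, we conclude
$$
  \|\tilde u\|_{L^2(\{t\geq t_1+2\})}\leq C(u)\,e^{h(t_1+1)-h(t_1+2)}.
$$
The right hand side tends to $0$ as $\tau\to\infty$. \hfill$\Box$

\section{Invariant potentials with a positive eigenvalue}\label{sec:example}

In this section we prove Theorem~\ref{thm:example} and then Theorem~\ref{thm:main}. We assume $m<d$
for the moment and write $r=|x|$. The set $\Sigma:=O\cup(-O)$ is a compact invariant submanifold of
$\Sph$ of dimension $a$, and $d\omega$ denotes its Riemannian measure. Let
$k(s):=s^{\frac{3-d}2}K_{\frac{d-3}2}(s)$, where $K$ is the modified Bessel function. Then $k>0$,
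$k(s)+|k'(s)|\les s^{-d}e^{-s/2}$, and $k(|\cdot|)$ is a multiple of the fundamental solution of
$1-\Delta$ on $\R^{d-1}$. For $\kappa>0$ the function
$$
  v_\kappa(x):=\int_\Sigma\cos\big(\sqrt{1+\kappa^2}\,x\cdot\omega\big)\,
  k\big(\kappa|x-(x\cdot\omega)\omega|\big)\,d\omega
$$
is therefore a real invariant solution of $(\Delta+1)v_\kappa=0$ on $\R^d\setminus\Gamma$. It decays
exponentially in $\dist(x,\Gamma)$.

\begin{lem}\label{lem:zeros}
  The functions $v_\kappa$, $\kappa>0$, have no common zero in $\R^d\setminus\Gamma$.
\end{lem}
\begin{proof}
  For fixed $x\notin\Gamma$, the map $\kappa\mapsto v_\kappa(x)$ extends holomorphically to
  $\C\setminus(-\infty,0]$. Let $\Phi$ be the outgoing fundamental solution of $\Delta+1$. We take its
  Fourier representation in the direction $\omega$ and integrate over $\Sigma$. This gives
  $$
    \Phi(x)=c\int_\R\kappa(\xi)^{d-3}v_{\kappa(\xi)}(x)\,d\xi,\qquad
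    \kappa(\xi):=\sqrt{\xi^2-1-i0}.
  $$
  Hankel functions have no positive zeros, so $\Phi(x)\neq0$. Hence $v_\kappa(x)$ cannot vanish for
  all $\kappa>0$.
\end{proof}

Put $M:=2d$, $\nu:=M+\frac a2$ and
$$
  u_0:=\int_0^1v_\kappa\,\kappa^{2M-1}\,d\kappa,\qquad y(x):=\frac{\dist(x,\Gamma)^2}{r}.
$$
Then $(\Delta+1)u_0=0$ and $|u_0(x)|\les\dist(x,\Gamma)^{-2M}$ on $\R^d\setminus\Gamma$. Let $\Omega$
denote any of the vector fields $x_i\partial_j-x_j\partial_i$.

\begin{lem}\label{lem:asymptotics}
  There is a continuous function $U:(0,\infty)\to\C$, $U\not\equiv0$, such that
  $$
    r^\nu u_0=\re(e^{ir}U(y))+o(1),\qquad r^\nu\partial_ru_0=\re(ie^{ir}U(y))+o(1)
  $$
  as $r\to\infty$, uniformly for $y=y(x)$ in compact subsets of $(0,\infty)$. In the same regime
  $\partial^\alpha u_0=O(r^{-\nu})$ and $\partial^\alpha\Omega u_0=O(r^{\frac12-\nu})$ for all
  $\alpha$.
\end{lem}
\begin{proof}
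  Let $\omega_0\in\Sigma$ be nearest to $x/r$, and let $\vartheta$ be the angle between $x$ and
  $\omega$. Points $\omega$ outside fixed small neighbourhoods of $\pm\omega_0$ contribute
  $O(r^{-2M})$ to $u_0$ and $\nabla u_0$. The two neighbourhoods contribute equally. Near $\omega_0$
  we use normal coordinates $r^{-1/2}s$ on $\Sigma$, with $s\in\R^a$, and we put
  $\kappa=r^{-1/2}\xi$. With $Y:=y+|s|^2$ we have $r\sin^2\vartheta\sim Y$ and, locally uniformly in
  $(s,\xi)$,
  $$
    \kappa r\sin\vartheta=\xi\sqrt Y+o(1),\qquad
    \sqrt{1+\kappa^2}\,r\cos\vartheta=r+\tfrac12(\xi^2-Y)+o(1).
  $$
  Dominated convergence gives the first formula, with
  $$
    U(y):=2\int_{\R^a}H(y+|s|^2)\,ds,\qquad
    H(Y):=\int_0^\infty e^{\frac i2(\xi^2-Y)}k(\xi\sqrt Y)\,\xi^{2M-1}\,d\xi.
  $$
  The second formula follows in the same way, since a radial derivative falling on $k$ gains a
  factor $r^{-1}$. The angular gradient of the integrand of $v_\kappa$ is bounded by
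  $$
    \sqrt2\,\sin\vartheta\;k+\kappa|k'|\les r^{-\frac12}\big(\sqrt Y\,k+\xi|k'|\big),
  $$
  which gives $\Omega u_0=O(r^{1/2-\nu})$. Both $u_0$ and $\Omega u_0$ solve the Helmholtz equation,
  so interior estimates on unit balls bound their derivatives.

  Finally, $|H(Y)|\les Y^{-M}$, and $Y^M|H(Y)|$ has a positive limit as $Y\to\infty$. If $a=0$, this
  shows $U\not\equiv0$. If $a\geq1$ and $U\equiv0$, a second integration over $\R^a$ gives
  $\int_y^\infty(Y-y)^{a-1}H(Y)\,dY=0$ for all $y>0$. Differentiating $a$ times yields $H\equiv0$, a
  contradiction.
\end{proof}

\medskip

\textbf{Proof of Theorem~\ref{thm:example}:} Choose $0<y_0<y_1$ with $U_0:=U(y_0)\neq0$ and
$|U-U_0|\leq\frac12|U_0|$ on $[y_0,y_1]$. Let $\chi:\R^d\to[0,1]$ be smooth, invariant and equal to
$1$ near $\Gamma$. For large $r$ we take it to be a function of $y(x)$ that equals $1$ for
$y\leq y_0$ and $0$ for $y\geq y_1$. This is possible because
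$y=r\sin^2\dist(x/r,\Sigma)$ is smooth in a conic neighbourhood of $\Gamma\setminus\{0\}$. The same
formula shows
$$
  \partial_r\chi=O(r^{-1}),\qquad\Delta\chi=O(r^{-1}),\qquad\Omega\chi=O(r^{\frac12}),
$$
together with all derivatives. Let $u_1$ be a real smooth radial function with
$u_1=r^{-\nu}\re(e^{ir}U_0)$ for $r\geq1$, and put
$$
  u:=\chi u_1+(1-\chi)u_0,\qquad F:=(\Delta+1)u.
$$
If $m=d$, we simply take $\chi\equiv1$ and $U_0=1$.

The function $u$ is real, smooth and invariant. It is $O(r^{-M})$ with all derivatives, so
$u\in H^2$. We have
$$
  F=\chi(\Delta+1)u_1+(\Delta\chi)(u_1-u_0)+2\partial_r\chi\,\partial_r(u_1-u_0)
  -2r^{-2}\sum_\Omega\Omega\chi\,\Omega u_0,
$$
so $F$ is supported in $\supp(\chi)$. By Lemma~\ref{lem:asymptotics} there is $R_1$ such that
\begin{equation}\label{eq:approx}
  |\partial^\alpha u|\les_\alpha r^{-\nu},\qquad|\partial^\alpha F|\les_\alpha r^{-\nu-1},\qquad
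  |u|+|\nabla u|\gtrsim r^{-\nu}
\end{equation}
on $\supp(\chi)\cap\{r\geq R_1\}$. For the lower bound, note that
$r^{2\nu}(u^2+(\partial_ru)^2)=|\chi U_0+(1-\chi)U(y)|^2+o(1)$ there.

Next we remove the common zeros of $u$ and $\nabla u$ in $\{r\leq R_1\}$. The functions
$\chi e^{-r^2}$ and $(1-\chi)v_\kappa$ are real invariant Schwartz functions that solve the Helmholtz
equation outside $\supp(\chi)$. By Lemma~\ref{lem:zeros} and compactness, finitely many of them, say
$w_1,\ldots,w_n$, have no common zero in $\{r\leq R_1\}$. Thus
$(x,c)\mapsto u(x)+\sum c_iw_i(x)$ is a submersion for $x$ near this ball. By Sard's theorem, for
almost every $c\in\R^n$ the function $u+\sum c_iw_i$ has no degenerate zero in the ball. We replace
$u$ by such a function with $c$ small. Then \eqref{eq:approx} and
$\supp(F)\subset\supp(\chi)$ remain true, and $u^2+|\nabla u|^2>0$ on all of $\supp(\chi)$.

Now define the smooth invariant functions
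$$
  \phi:=-\frac{F}{2(u^2+|\nabla u|^2)},\qquad\psi:=ue^{\phi u},
$$
where $\phi:=0$ outside $\supp(\chi)$. Since $F+2\phi|\nabla u|^2=-2\phi u^2$, a direct computation
gives $(\Delta+1)\psi=V\psi$ with
$$
  V:=-2\phi u+2\nabla\phi\cdot\nabla u+\Delta(\phi u)+|\nabla(\phi u)|^2.
$$
This potential is real, smooth, invariant and supported in $\supp(\chi)$. By \eqref{eq:approx} we have
$\partial^\alpha\phi=O(r^{\nu-1})$, so $V=O(r^{-1})$ and $0\neq\psi\in H^2$. Finally, the measure of
$\supp(\chi)\cap\{r\leq R\}$ is $O(R^mR^{\frac{d-m}2})$ for $R\geq1$, whence
$V\in L^{\frac{d+m}2,\infty}$. \hfill$\Box$

\medskip

\textbf{Proof of Theorem~\ref{thm:main}:} Assume (i), and let $u\in H^1$ solve \eqref{eq:EV} with $V$
as in (ii). By scaling we may take $E=1$. Theorem~\ref{thm:UC} shows that $u$ has compact support.
Moreover $\Delta u\in L^p$ with $p>\frac{2d}{d+2}$, so $u\in W^{2,\frac{2d}{d+2}}_{\rm loc}$. By the
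theorem of Jerison and Kenig \cite{JK}, a function in this space that vanishes on an open set and
satisfies $|\Delta u|\leq|V_1||u|$ with $V_1\in L^{d/2}_{\rm loc}$ vanishes identically. This proves
(ii). Clearly (ii) implies (iii). If $q>\frac{d+m}2$, the potential of Theorem~\ref{thm:example}
belongs to $L^q$, so (iii) implies (i). \hfill$\Box$

\section{Appendix: Folds in mixed norms}

Here we prove the estimate used in Proposition~\ref{prop:dyadic}. Let $1\leq a\leq d-1$, and write
$x=(s,w)$ and $y=(t,v)$ in $\R^a\times\R^{d-a}$. A prime means that the first coordinate is omitted.
We consider
$$
  I_\lambda f(x):=\int e^{i\lambda\phi(x,y)}b(x,y)f(y)\,dy\qquad(\lambda\geq1)
$$
with a real phase $\phi$, and we put $J:=\det\phi_{st}$. We call $\phi$ \emph{admissible} at a point
if one of the following holds there:
\begin{itemize}
  \item[(I)] $J\neq0$ and $\phi_{xy}$ has rank at least $d-1$.
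  \item[(II)] $\det\phi_{x'y'}\neq0$ and $\det\phi_{s't'}\neq0$. Both of the maps
  $s\mapsto(\nabla_t\phi,J)$, $t\mapsto(\nabla_s\phi,J)$ and at least one of the maps
  $x\mapsto(\nabla_y\phi,J)$, $y\mapsto(\nabla_x\phi,J)$ have injective differential.
\end{itemize}
The empty determinant equals $1$. Both conditions are open conditions on the $3$-jet of $\phi$, and
they involve only mixed derivatives. The proof below decomposes according to the size of $J$ and uses
almost orthogonality on small cubes. This method is due to Phong and Stein \cite{PS} and
Cuccagna \cite{Cuccagna}.

\begin{thm}\label{thm:osc}
  Assume $0\leq\beta<\frac14$, and let $\phi$ be admissible on $\supp(b)$. Then
  $$
    \|I_\lambda\|_{Y_p\to Y_{p'}}\les\lambda^{-\frac{d-1}2+(d-1-a)\beta}.
  $$
  The constant is uniform if $b$ is bounded in $C_0^\infty$, $\phi$ is bounded in $C^\infty$ on a
  neighbourhood of $\supp(b)$ of fixed size, and the $3$-jets of $\phi$ on $\supp(b)$ lie in a fixed
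  compact set of admissible jets.
\end{thm}
\begin{proof}
  We begin with two facts about an operator $T$ on $L^2(\R^k)$ with kernel
  $e^{i\lambda\psi(s,t)}b_\sigma(s,t)$, where $\sigma\les1$ and
  $|\partial^\alpha b_\sigma|\les\sigma^{-|\alpha|}$.

  \medskip

  \textbf{One cube.} Let $b_\sigma$ be supported in a cube of side $c\sigma$. Suppose that the mixed
  Hessian $H=\partial_s\nabla_t\psi$ at some point of this cube satisfies $|\det H|\gtrsim\sigma$. If
  $c$ is small, then
  \begin{equation}\label{eq:cube}
    \|T\|_{L^2\to L^2}\les\lambda^{-\frac k2}|\det H|^{-\frac12}.
  \end{equation}
  Indeed, $|H\xi|\gtrsim\sigma|\xi|$ for all $\xi$. So the $t$-gradient of
  $\psi(s,t)-\psi(\tilde s,t)$ has length at least $\frac12|H(s-\tilde s)|$, while its higher
  derivatives are $O(\sigma^{-1}|H(s-\tilde s)|)$. By integration by parts, the kernel of $TT^*$ is
  $O(\sigma^k(1+\lambda\sigma|H(s-\tilde s)|)^{-k-1})$. Schur's test gives \eqref{eq:cube}.

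  \medskip

  \textbf{Many cubes.} Let $\sigma\geq\lambda^{-1/3}$. Suppose that for pairs of points in
  $\supp(b_\sigma)$
  \begin{equation}\label{eq:separation}
  \begin{aligned}
    |s-\tilde s|&\les|\nabla_t\psi(s,t)-\nabla_t\psi(\tilde s,t)|+\sigma,\\
    |t-\tilde t|&\les|\nabla_s\psi(s,t)-\nabla_s\psi(s,\tilde t)|+\sigma.
  \end{aligned}
  \end{equation}
  Decompose $T=\sum_QT_Q$ smoothly into cubes $Q\subset\R^{2k}$ of side $c\sigma$. Then, for every
  $M$,
  \begin{equation}\label{eq:cubes}
    \|T\|_{L^2\to L^2}\les_M\sup_Q\|T_Q\|_{L^2\to L^2}+\lambda^{-M}.
  \end{equation}
  To see this, let $Q,\tilde Q$ have distance at least $C\sigma$, with $C$ large. Then
  $T_QT_{\tilde Q}^*$ vanishes unless their $t$-projections meet. In that case the phase in its
  kernel has $t$-gradient $\gtrsim|s-\tilde s|\gtrsim\sigma$ by \eqref{eq:separation}, and its higher
  derivatives are $O(|s-\tilde s|)$. Each integration by parts gains
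  $(\lambda\sigma^2)^{-1}\leq\lambda^{-1/3}$. The same holds for $T_Q^*T_{\tilde Q}$. The number of
  cubes is polynomial in $\lambda$, so the Cotlar--Stein lemma \cite[Chapter~VII]{Stein} gives
  \eqref{eq:cubes}.

  \medskip

  We turn to $I_\lambda$. By a partition of unity we may assume that $b$ is supported in a small ball
  on which (I) or (II) holds with uniform bounds. The norm from $Y_1$ to $Y_\infty$ is at most the
  supremum over $(w,v)$ of the norm from $L^2_t$ to $L^2_s$ with $w,v$ frozen.

  \medskip

  \textbf{1st case (I):} We use \eqref{eq:cube} with $\sigma=1$. Taking $k=a$ gives
  $\|I_\lambda\|_{Y_1\to Y_\infty}\les\lambda^{-a/2}$. Next we freeze one coordinate of $x$ and one
  of $y$ such that the remaining minor is invertible. Taking $k=d-1$ gives
  $\|I_\lambda\|_{Y_2\to Y_2}\les\lambda^{-(d-1)/2}$. The claim follows by interpolation.

  \medskip

  \textbf{2nd case (II):} Decompose $I_\lambda=\sum_\sigma I_{\lambda,\sigma}$ smoothly, with
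  $\sigma=2^i\lambda^{-1/3}\les1$. On the support of $I_{\lambda,\sigma}$ we have $|J|\sim\sigma$ if
  $i\geq1$, and $|J|\les\sigma$ if $i=0$. We claim
  \begin{equation}\label{eq:twobounds}
    \|I_{\lambda,\sigma}\|_{Y_1\to Y_\infty}\les\sigma^{-\frac12}\lambda^{-\frac a2},\qquad
    \|I_{\lambda,\sigma}\|_{Y_2\to Y_2}\les\sigma^{\frac12}\lambda^{-\frac{d-1}2}.
  \end{equation}

  For the first bound we freeze $w$ and $v$. A map with injective differential is bi-Lipschitz on a
  small ball, and $J$ varies by $O(\sigma)$ on the support. So (II) implies \eqref{eq:separation}, and
  it suffices to consider one cube. For $i\geq1$ we apply \eqref{eq:cube} with $k=a$. For $i=0$ we
  also freeze $s_1,t_1$ and apply \eqref{eq:cube} with $k=a-1$. Integration in $s_1,t_1$ then gives
  the bound $\sigma\lambda^{-(a-1)/2}=\sigma^{-1/2}\lambda^{-a/2}$.

  For the second bound we may assume, by symmetry, that $x\mapsto(\nabla_y\phi,J)$ has injective
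  differential. The map $y\mapsto(\nabla_x\phi,y_1)$ has injective differential as well, because
  $\det\phi_{x'y'}\neq0$. So \eqref{eq:separation} holds with $k=d$ once $y_1$ is localized smoothly
  to an interval of length $\sigma$. On one cube we freeze $x_1,y_1$ and use \eqref{eq:cube} with
  $k=d-1$, which gives the bound $\sigma\lambda^{-(d-1)/2}$. By \eqref{eq:cubes} the same bound holds
  for each interval. There are $O(\sigma^{-1})$ intervals, with bounded overlap, so the
  Cauchy--Schwarz inequality proves the second bound.

  Interpolating the estimates in \eqref{eq:twobounds} yields
  $$
    \|I_{\lambda,\sigma}\|_{Y_p\to Y_{p'}}
    \les\sigma^{\frac12-2\beta}\lambda^{-\frac{d-1}2+(d-1-a)\beta}.
  $$
  This is summable in $\sigma$ because $\beta<\frac14$.
\end{proof}

\end{document}
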